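\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[The staircased Yee scheme]{Error estimates for the staircased Yee scheme based on auxiliary spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We analyze Yee's finite-difference scheme for Maxwell's equations in three dimensions when conducting walls and material interfaces are replaced by staircases. The walls and interfaces are arbitrary disjoint Lipschitz surfaces. Regular decompositions reduce both the regularity of the field and the spectral behavior of the staircase to scalar problems in auxiliary spaces of $H^1$ type. For every staircase, we prove convergence of order $1/2$ in $L^2$ and, for smooth data, of order $1$ pointwise away from the walls and interfaces. The computed resonances are free of spurious modes if and only if the spectral gap of a scalar graph Laplacian on the conducting edges tends to infinity, and they then converge with order $1$. This criterion always holds if every cell that meets the wall is made conducting. It fails for the cell-center rule on a simple polyhedron.
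\end{abstract}

\maketitle

\section{Introduction}
The finite-difference time-domain (FDTD) scheme of Yee \cite{Yee1966} is among the most widely used methods in computational electromagnetics. It is explicit, it conserves a discrete energy, and it needs no mesh generation. In its basic form, a curved or oblique object is simply replaced by a \emph{staircase} of grid cells, see \cite{TafloveHagness2005}. The resulting errors and many remedies for them have been studied for decades, see, e.g., \cite{CangellarisWright1991,Holland1993,DeyMittra1997,DitkowskiDridiHesthaven2001,TornbergEngquist2008,HaggbladRunborg2014}.

Our subject is the convergence of the unmodified staircased scheme. Error estimates for the Yee scheme and its covolume generalizations are available when the grid fits the geometry \cite{MonkSuli1994,NicolaidesWang1998,ChungDuZou2003}. For staircases, the analyses in \cite{CangellarisWright1991,HaggbladRunborg2014} treat straight walls in two dimensions. The accuracy observed in practice is first order. To our knowledge, this has not been proved for general three-dimensional geometries, and it has not been determined which staircases compute the resonances of a cavity correctly.

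The corresponding scalar Dirichlet problem is well understood, see \cite{SavareSchimperna2002,Ramiere2008}, because a function in $H_0^1$ is small near the boundary. At a perfect conductor, only the tangential electric field vanishes. A staircase has the wrong tangent planes on every grid, so it sets to zero field components of size $O(1)$, and the truncation error next to the wall is of size $O(h^{-1})$. In addition, a staircase has many reentrant edges and may have the wrong topology. Perturbation results based on uniform Gaffney inequalities (cf.~\cite{LambertiZaccaron2023}) are therefore not applicable.

We approach these questions through auxiliary spaces. Building on the preconditioner of Hiptmair and Xu \cite{HiptmairXu2007}, Li \cite{Li2025} used regular decompositions to turn a posteriori error estimation in $H(\curl)$ into several $H^1$ problems, to which scalar techniques apply. We carry this reduction over to staircases. First, it lets us apply a scalar translation argument to the electromagnetic field. For any staircase in a Lipschitz geometry, this leads to the error bound $O(h^{1/2})$ in $L^2$ and to the pointwise bound $O(h)$ in the interior, see Section \ref{sect:time}.

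Second, we construct a regular decomposition on the staircase itself. It contains one auxiliary space that has no continuous counterpart, namely the scalar potentials on the graph of conducting edges. The Laplacian of this graph gives a necessary and sufficient condition for the absence of spurious modes, see Section \ref{sect:resonance}. Under this condition all resonances converge with order one. The condition can fail for a standard rule, in which case even the fundamental frequency may be wrong on arbitrarily fine grids.

Section \ref{sect:prelim} describes the discretization and two basic tools. Section \ref{sect:time} treats the time domain and Section \ref{sect:resonance} the frequency domain. Section \ref{sect:examples} presents two examples that are solved in closed form. Section \ref{sect:conclusion} discusses the scope of the results.

\section{Preliminaries}\label{sect:prelim}
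Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with a perfectly conducting wall $\partial\Omega$. Let $\Sigma\subset\Omega$ be a possibly empty union of finitely many disjoint closed Lipschitz surfaces. Set
\[
\Gamma=\partial\Omega\cup\Sigma,\qquad \Gamma_\delta=\{x\in\R^3:\dist(x,\Gamma)\le\delta\}.
\]
The coefficients $\eps$ and $\mu$ are positive and constant on each component of $\R^3\setminus\Gamma$. Their values outside $\Omega$ only simplify the notation.

All functions are real. Functions on $\Omega$ are extended by zero unless stated otherwise, and $(\bullet,\bullet)$ and $\|\bullet\|$ refer to $L^2(\R^3)$. The curl or divergence of a field on $\Omega$ is computed in $\Omega$ and then extended. The space $V=H_0(\curl,\Omega)$ consists of the fields in $H(\curl,\R^3)$ that vanish outside $\Omega$. We write
\[
m(u,v)=(\eps u,v),\quad a(u,v)=(\mu^{-1}\curl u,\curl v),\quad Lu=\eps^{-1}\curl(\mu^{-1}\curl u).
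\]
The domain of $L$ is the set of $u\in V$ with $\mu^{-1}\curl u\in H(\curl,\Omega)$. For such $u$, we have $a(u,v)=m(Lu,v)$ for all $v\in V$.

\subsection{The Staircased Yee Grid}
Consider the cubic grid with nodes $h\mathbb{Z}^3$. A \emph{node function} is constant on the cube of side $h$ centered at each node. An \emph{edge function} is a vector field whose $i$-th component is constant on each cube of side $h$ centered at the midpoint of an edge parallel to the $x_i$-axis. A \emph{face function} is defined likewise, using the centers of the faces normal to that axis. These midpoints and centers are the \emph{Yee points}, and $I$ denotes sampling at them. Let $F_h$ be the space of square integrable face functions.

Replacing $\partial_i$ by
\[
D_iv(x)=h^{-1}\big(v(x+\tfrac h2e_i)-v(x-\tfrac h2e_i)\big)
\]
defines $\nabla_h$, $\curl_h$, $\dive_h$ and $\Delta_h$. The operator $\curl_h$ is symmetric, has norm at most $2\sqrt3/h$, and exchanges edge and face functions. An edge function with $\curl_hv=0$ is of the form $\nabla_h\phi$ for a node function $\phi$.

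Fix $\varrho>0$. A \emph{staircase} declares each edge either \emph{free} or \emph{conducting}, and assigns a value $\eps_h$ to each edge and a value $\mu_h$ to each face. We require only the following.
\begin{itemize}
\item[(S1)] An edge whose midpoint is farther than $\varrho h$ from $\partial\Omega$ is free if and only if the midpoint lies in $\Omega$.
\item[(S2)] The values $\eps_h$, $\mu_h$ lie between fixed positive bounds, and they agree with $\eps$, $\mu$ at the Yee points outside $\Gamma_{\varrho h}$.
\end{itemize}
Condition (S2) covers point sampling as well as arithmetic or harmonic averaging. Two common ways to meet (S1), with $\varrho=2$, select some closed cells and make all their edges conducting. The \emph{cut-cell rule} selects the cells not contained in $\Omega$. The \emph{cell-center rule} selects the cells whose centers are not in $\Omega$.

Let $\chi_h$ equal $1$ on free edges and $0$ on conducting edges. We regard $\chi_h$, $\eps_h$ and $\mu_h$ as piecewise constant diagonal matrices. Let $V_h$ be the space of edge functions with $\chi_hv=v$, and set
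\begin{gather*}
m_h(u,v)=(\eps_hu,v),\qquad a_h(u,v)=(\mu_h^{-1}\curl_hu,\curl_hv),\\
\|v\|_{V_h}=\|v\|+\|\curl_hv\|.
\end{gather*}
Throughout, $h$ is sufficiently small. The constants hidden in $\lesssim$, $\eqsim$ and $O(\bullet)$ may depend on the geometry, the materials, $\varrho$ and the bounds in (S2). They depend neither on $h$ nor on the choice of the staircase.

\subsection{Regular Decomposition and Transversal Maps}
The following result is classical, see \cite{BirmanSolomyak1987,CostabelMcIntosh2010}.
\begin{lemma}[Regular Decomposition]\label{lem:regular}
Every $u\in H(\curl,\Omega)$ can be written as $u=\nabla\varphi+z$ with
\[
\|\varphi\|_{H^1(\Omega)}+\|z\|_{H^1(\Omega)}\lesssim\|u\|_{H(\curl,\Omega)}.
\]
If $u\in V$, one can take $\varphi\in H_0^1(\Omega)$ and $z\in H_0^1(\Omega)^3$.
\end{lemma}

We also need maps that push points across $\Gamma$, as in \cite{ErnGuermond2016}.
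\begin{lemma}[Transversal Maps]\label{lem:transversal}
Choose a positive side of each component of $\Gamma$, and let $\sigma$ be the corresponding signed distance near $\Gamma$. There are $X\in C_c^\infty(\R^3)^3$ and $c>0$ such that, for all small $t>0$ and $|y|\le ct$, the diffeomorphism $\Phi(x)=x+tX(x)+y$ satisfies
\begin{equation}\label{eq:push}
\sigma(\Phi(x))\ge\sigma(x)+ct,\qquad x\in\Gamma_c.
\end{equation}
The same holds with $(X,\sigma)$ replaced by $(-X,-\sigma)$.
\end{lemma}
\begin{proof}
Near each point of $\Gamma$, the positive side is the epigraph of a Lipschitz function in some direction $\nu$. There is $c_0>0$ such that, locally, translation by $s\nu+y$ with $|y|\le c_0s$ maps the positive side into itself. The opposite translation does the same for the negative side. Hence $\nu\cdot\nabla\sigma\ge c_0$ almost everywhere near that point. A partition of unity gives $X$ with $X\cdot\nabla\sigma\ge c_0$ almost everywhere near $\Gamma$. Since $|\nabla\sigma|\le1$ and $X$ is continuous, we have $(tX(x)+y)\cdot\nabla\sigma\ge c_0t/2$ almost everywhere near the segment $[x,\Phi(x)]$ when $c$ and $t$ are small. This gives \eqref{eq:push}.
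\end{proof}
Integration along the segments $[x,\Phi(x)]$ shows that
\begin{equation}\label{eq:H1shift}
\|v\circ\Phi-v\|\lesssim t\|\nabla v\|,\qquad v\in H^1(\R^3).
\end{equation}

\section{Error estimates in the time domain}\label{sect:time}
The estimates in this section are expressed in the norm
\[
\|v\|_*=\|v\|+\sup_{\delta>0}\delta^{-1/2}\Big(\sup_{|y|\le\delta}\|v(\bullet+y)-v\|+\|v\|_{L^2(\Gamma_\delta)}\Big).
\]
We have $\eps(x+y)=\eps(x)$ for $x\notin\Gamma_{|y|}$, so multiplication by $\eps^{\pm1}$ is bounded in this norm. The same is true for $\mu^{\pm1}$. Moreover, (S2) gives
\begin{equation}\label{eq:coefficient}
\|(\eps_h^{\pm1}-\eps^{\pm1})v\|+\|(\mu_h^{\pm1}-\mu^{\pm1})v\|\lesssim h^{1/2}\|v\|_*.
\end{equation}

\subsection{Regularity by Auxiliary Spaces}
In a regular decomposition, only the scalar potential is rough. We apply the translation method of Savar\'e \cite{Savare1998} to that potential and leave the $H^1$ part in place. For homogeneous media, the next lemma is a variant of Costabel's $H^{1/2}$ theorem \cite{Costabel1990}.

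\begin{lemma}\label{lem:half}
{\rm (i)} If $u\in V$ and $\eps u\in H(\dive,\Omega)$, then
\[
\|u\|_*\lesssim\|u\|+\|\curl u\|+\|\dive(\eps u)\|.
\]
{\rm (ii)} If $u\in H(\curl,\Omega)$ and $\mu u\in H_0(\dive,\Omega)$, then
\[
\|u\|_*\lesssim\|u\|+\|\curl u\|+\|\dive(\mu u)\|.
\]
\end{lemma}
\begin{proof}
Normalize the right-hand side to $1$. In $\Omega$, let $\kappa=\eps$ in case (i) and $\kappa=\mu$ in case (ii). Let $\kappa=0$ outside $\Omega$. On each component of $\Sigma$, let the positive side be one on which $\kappa$ is largest. On $\partial\Omega$, let it be the exterior in case (i) and the interior in case (ii). Take $\Phi$ from Lemma \ref{lem:transversal}. Then $\kappa\circ\Phi^{-1}\le\kappa$ almost everywhere in $\Omega$.

Write $u=\nabla\varphi+z$ by Lemma \ref{lem:regular}. In case (i), extend $\varphi$ and $z$ by zero. Since $\Phi$ maps $\R^3\setminus\Omega$ into itself, we have $\varphi\circ\Phi\in H_0^1(\Omega)$. In case (ii), extend them boundedly to $H^1(\R^3)$ and note that $\Phi(\Omega)\subset\Omega$. In both cases, put $u'=\nabla(\varphi\circ\Phi)+z$. By \eqref{eq:H1shift},
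\begin{gather*}
\|u'-u\circ\Phi\|_{L^2(\Omega)}\lesssim t,\\
|(\kappa u,u'-u)|=|(\dive(\kappa u),\varphi\circ\Phi-\varphi)|\lesssim t.
\end{gather*}
A change of variables then gives
\begin{align*}
(\kappa(u'-u),u'-u)&=(\kappa u',u')-(\kappa u,u)-2(\kappa u,u'-u)\\
&=\int_\Omega(\kappa\circ\Phi^{-1}-\kappa)|u|^2+O(t).
\end{align*}
Therefore
\begin{equation}\label{eq:savare}
\|u\circ\Phi-u\|_{L^2(\Omega)}^2+\int_\Omega(\kappa-\kappa\circ\Phi^{-1})|u|^2\lesssim t,
\end{equation}
and both terms are nonnegative.

We claim that the integral of $|u|^2$ over the strip $\{0<\sigma<ct\}$ is $O(t)$. At the wall in case (i), $u$ vanishes on this strip. At any other surface across which $\kappa$ jumps, \eqref{eq:push} shows that $\kappa-\kappa\circ\Phi^{-1}$ equals the jump on the strip, so \eqref{eq:savare} applies. Near a surface across which $\kappa$ does not jump, $\curl u$ and $\dive u$ are in $L^2$. There $u$ is bounded in $H^1$, and the claim follows from the trace inequality.

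Outside $\Omega$, the field $u\circ\Phi$ vanishes in case (i). In case (ii), it only involves values of $u$ in a positive strip of width $O(t)$. Hence $\|u\circ\Phi-u\|^2\lesssim t$ on all of $\R^3$. Since $\Phi$ maps $\{-ct<\sigma<0\}$ into a positive strip of width $O(t)$, we obtain $\|u\|^2_{L^2(\Gamma_{ct})}\lesssim t$. Finally, comparing the maps $\Phi$ with parameters $y$ and $0$ gives $\|u(\bullet+y)-u\|^2\lesssim t$ for $|y|\le ct$. For $\delta$ bounded away from zero, the supremum in $\|u\|_*$ is controlled by $\|u\|$.
\end{proof}

\subsection{Transfer to the Staircase}
We move the electric field slightly into the cavity and the magnetic field slightly out of it, and then take averaged degrees of freedom. The construction adapts the commuting smoothers of \cite{Schoberl2008,ErnGuermond2016}. The transferred fields do not depend on the staircase.

\begin{lemma}\label{lem:transfer}
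There are uniformly bounded linear maps $P:L^2(\Omega)^3\to V_h$ and $Q:L^2(\Omega)^3\to F_h$, with respect to the $L^2$ norms, such that $Pv\to v$ as $h\to0$ and
\begin{subequations}
\begin{align}
\|Pv-v\|+\|Qv-v\|&\lesssim h^{1/2}\|v\|_*,\label{eq:Pa}\\
\|\curl_hPu-\curl u\|&\lesssim h^{1/2}\|\curl u\|_*,\quad u\in V,\label{eq:Pb}\\
\|\chi_h\curl_hQv-\curl v\|&\lesssim h^{1/2}\|\curl v\|_*,\quad v\in H(\curl,\Omega),\label{eq:Pc}\\
|m_h(Pv,Pw)-m(v,w)|&\lesssim h\|v\|_*\|w\|_*,\label{eq:Pd}\\
|a_h(Pu,Pw)-a(u,w)|&\lesssim h\|\curl u\|_*\|\curl w\|_*,\quad u,w\in V.\label{eq:Pe}
\end{align}
\end{subequations}
Moreover, $Pv-Iv=O(h)$ on compact subsets of any open set where $v$ is smooth.
\end{lemma}
\begin{proof}
Take the nodal values, the mean tangential components on edges, or the mean normal components on faces of $v(\bullet+y)$, and average them over $y\in[-h/2,h/2]^3$. This defines a node function $J^0v$, an edge function $J^1v$ and a face function $J^2v$. On the grid shifted by $(h,h,h)/2$, the same construction gives a face function $\tilde J^1v$ and an edge function $\tilde J^2v$. Stokes' theorem yields the local identities
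\begin{equation}\label{eq:commute}
\nabla_hJ^0=J^1\nabla,\qquad\curl_hJ^1=J^2\curl,\qquad\curl_h\tilde J^1=\tilde J^2\curl.
\end{equation}

Let $J$ be any of these operators. The value of a component of $Jv$ at its grid point $p$ is $\int k_pv_i$. Here $k_p$ is supported within $2h$ of $p$ and satisfies
\[
0\le k_p\le h^{-3},\qquad\int k_p=1,\qquad\sum_ph^3k_p=1.
\]
It follows that $\|Jv\|\le\|v\|$ and
\begin{equation}\label{eq:J}
\|Jv-v\|\lesssim\osc_h(v):=\sup_{|y|\le4h}\|v(\bullet+y)-v\|.
\end{equation}
Next, we have
\[
\int k_pv_i^2-\Big(\int k_pv_i\Big)^2=\frac12\iint k_p(x)k_p(x')|v_i(x)-v_i(x')|^2\,dx\,dx'.
\]
Multiply by $h^3\eps_h(p)$ and sum. Since $\sum_ph^3\eps_h(p)k_p=\eps$ outside $\Gamma_{(\varrho+2)h}$, we get
\begin{equation}\label{eq:variance}
|m_h(J^1v,J^1v)-m(v,v)|\lesssim\osc_h(v)^2+\|v\|^2_{L^2(\Gamma_{(\varrho+2)h})}.
\end{equation}
The same estimate holds for $J^2$ with the weights $\mu_h^{-1}$ and $\mu^{-1}$.

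Let $X$ be the field of Lemma \ref{lem:transversal} with the exterior as the positive side of $\partial\Omega$. Set $\Phi_\pm(x)=x\pm\beta hX(x)$. We fix $\beta$ so large that $\Phi_+$ maps all points within $(\varrho+3)h$ of $\R^3\setminus\Omega$ out of $\overline\Omega$, and $\Phi_-$ maps all points within $(\varrho+3)h$ of $\Omega$ into $\Omega$. For $\Phi=\Phi_\pm$, the pullbacks
\[
\Phi^*v=(\Phi')^\top v\circ\Phi,\qquad\Phi^\#v=\det(\Phi')(\Phi')^{-1}v\circ\Phi
\]
satisfy $\curl\Phi^*=\Phi^\#\curl$. Define
\[
P=J^1\Phi_+^*,\qquad Q=\tilde J^1\Phi_-^*.
\]
By (S1), $Pv$ vanishes on all conducting edges. By (S1) and \eqref{eq:commute},
\begin{equation}\label{eq:curlPQ}
\curl_hPu=J^2\Phi_+^\#\curl u,\qquad\chi_h\curl_hQv=\chi_h\tilde J^2\Phi_-^\#\curl v
\end{equation}
for $u\in V$ and $v\in H(\curl,\Omega)$. The uniform boundedness and the statement about smooth fields are clear, and $Pv\to v$ follows by density.

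Let $\hat v$ be any of the four pullbacks of $v$. A mollification $v^h$ of $v$ at scale $h$ satisfies $\|v-v^h\|+h\|\nabla v^h\|\lesssim h^{1/2}\|v\|_*$. Applying \eqref{eq:H1shift} to $v^h$ and using the triangle inequality, we find
\begin{equation}\label{eq:pullback}
\|\hat v-v\|+\osc_h(\hat v)+\|\hat v\|_{L^2(\Gamma_{(\varrho+2)h})}\lesssim h^{1/2}\|v\|_*.
\end{equation}
Now \eqref{eq:Pa}--\eqref{eq:Pc} follow from \eqref{eq:J}, \eqref{eq:curlPQ} and \eqref{eq:pullback}. For \eqref{eq:Pc} we also use that $(1-\chi_h)\curl v$ is supported in $\Gamma_{(\varrho+1)h}$.

The function $\eps\circ\Phi^{-1}-\eps$ is supported within $O(h)$ of $\Gamma$. A change of variables therefore gives $|m(\hat v,\hat v)-m(v,v)|\lesssim h\|v\|_*^2$. Together with \eqref{eq:variance} and \eqref{eq:pullback}, this proves \eqref{eq:Pd} for $v=w$. The general case follows by polarization. The same argument applied to the first identity in \eqref{eq:curlPQ} proves \eqref{eq:Pe}.
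\end{proof}

For $u$ in the domain of $L$, define the residual
\[
R_u(v_h)=a_h(Pu,v_h)-m_h(PLu,v_h),\qquad v_h\in V_h.
\]
It gains half an order when it is tested with a transferred field.
\begin{corollary}\label{cor:residual}
Let $M=\|\curl u\|_*+\|Lu\|_*$. For $v_h\in V_h$ and $w\in V$,
\[
|R_u(v_h)|\lesssim h^{1/2}M\|v_h\|_{V_h},\qquad|R_u(Pw)|\lesssim hM\big(\|w\|_*+\|\curl w\|_*\big).
\]
\end{corollary}
\begin{proof}
Let $b=\mu^{-1}\curl u$. Since $\curl_h$ is symmetric,
\[
R_u(v_h)=(\mu_h^{-1}\curl_hPu-Qb,\curl_hv_h)+(\chi_h\curl_hQb-\eps_hPLu,v_h).
\]
The first bound follows from $\curl b=\eps Lu$, \eqref{eq:coefficient} and \eqref{eq:Pa}--\eqref{eq:Pc}. The second follows from \eqref{eq:Pd}, \eqref{eq:Pe} and $a(u,w)=m(Lu,w)$.
\end{proof}

\subsection{Global Error Estimate}
Maxwell's equations for $U=(E,H)$ read
\begin{equation}\label{eq:maxwell}
\partial_tU=AU,\qquad A(E,H)=(\eps^{-1}\curl H,-\mu^{-1}\curl E).
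\end{equation}
The operator $A$ has domain $D(A)=V\times H(\curl,\Omega)$ and is skew-adjoint in the inner product weighted by $\eps$ and $\mu$. With $t_n=n\tau$, the staircased Yee scheme for $E_h^n\in V_h$ and $H_h^{n-1/2}\in F_h$ is
\begin{equation}\label{eq:yee}
\begin{aligned}
H_h^{n+1/2}&=H_h^{n-1/2}-\tau\mu_h^{-1}\curl_hE_h^n,\\
E_h^{n+1}&=E_h^n+\tau\eps_h^{-1}\chi_h\curl_hH_h^{n+1/2}.
\end{aligned}
\end{equation}
We assume the usual CFL condition
\[
\tau\le\theta h\big(\min\eps_h\cdot\min\mu_h/3\big)^{1/2}
\]
with a fixed $\theta<1$, on which constants may depend. The recursion is reversible, so it defines a solution for all $n\in\mathbb{Z}$. Let
\[
{\rm err}^n=\|E(t_n)-E_h^n\|+\|H(t_{n-1/2})-H_h^{n-1/2}\|.
\]
We write $\partial_\tau v^n=(v^{n+1}-v^n)/\tau$ and $\partial_\tau v(t)=(v(t+\tau)-v(t))/\tau$.

\begin{theorem}\label{thm:global}
Let $U(0)\in D(A^2)$ with $\eps E(0)\in H(\dive,\Omega)$ and $\mu H(0)\in H_0(\dive,\Omega)$. Set
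\[
M_0=\sum_{j=0}^2\|A^jU(0)\|+\|\dive(\eps E(0))\|+\|\dive(\mu H(0))\|.
\]
Then, for every staircase and all $n\in\mathbb{Z}$,
\[
{\rm err}^n\lesssim{\rm err}^0+(1+|t_n|)\,h^{1/2}M_0.
\]
The choice $E_h^0=PE(0)$, $H_h^{-1/2}=QH(0)$ gives ${\rm err}^0\lesssim h^{1/2}M_0$.
\end{theorem}
\begin{proof}
The weighted norms of $A^jU$, the two divergences and the normal trace of $\mu H$ are constant in time. Lemma \ref{lem:half} gives
\begin{equation}\label{eq:Ubound}
\|U(t)\|_*+\|\partial_tU(t)\|_*+\|\partial_t^2U(t)\|\lesssim M_0,\qquad t\in\R.
\end{equation}
Equip $V_h$ and $F_h$ with the inner products weighted by $\eps_h$ and $\mu_h$. Then $C_h=\mu_h^{-1}\curl_h$ has the adjoint $C_h^*=\eps_h^{-1}\chi_h\curl_h$, and $\tau\|C_h\|\le2\theta$. One step of \eqref{eq:yee} maps $(e,b)$ to $(e',b')$ with $b'=b-\tau C_he$ and $e'=e+\tau C_h^*b'$. Direct substitution shows that it preserves
\[
(\eps_he,e)+(\mu_hb,b)-\tau(\mu_hC_he,b)\eqsim\|e\|^2+\|b\|^2.
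\]

The pair $(PE(t_n),QH(t_{n-1/2}))$ satisfies \eqref{eq:yee} up to $\tau$ times the defects
\[
Q\partial_\tau H(t_{n-1/2})+C_hPE(t_n),\qquad P\partial_\tau E(t_n)-C_h^*QH(t_{n+1/2}).
\]
By \eqref{eq:coefficient}, \eqref{eq:Pa}--\eqref{eq:Pc} and \eqref{eq:Ubound}, both $Q\partial_\tau H(t_{n-1/2})$ and $-C_hPE(t_n)$ are within $O((h^{1/2}+\tau)M_0)$ of $\partial_tH(t_n)$ in $L^2$. Likewise, both $P\partial_\tau E(t_n)$ and $C_h^*QH(t_{n+1/2})$ are within this distance of $\partial_tE(t_{n+1/2})$. Hence each step, forward or backward, changes the preserved norm of the difference from the discrete solution by $O(\tau h^{1/2}M_0)$. Summing over the steps and using \eqref{eq:Pa} proves the estimate. The last statement follows from \eqref{eq:Pa} and \eqref{eq:Ubound}.
\end{proof}

\subsection{Interior Error Estimate}
Away from $\Gamma$, a duality argument doubles the order.
\begin{theorem}\label{thm:interior}
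Let $U(0)\in C_c^\infty(\Omega\setminus\Sigma)^6$, $E_h^0=IE(0)$ and $H_h^{-1/2}=IH(-\tau/2)$. Let $K\subset\Omega\setminus\Sigma$ be compact and $T>0$. Then, for every staircase,
\[
\|E_h^n-IE(t_n)\|_{L^\infty(K)}+\|H_h^{n-1/2}-IH(t_{n-1/2})\|_{L^\infty(K)}\le Ch,\qquad|t_n|\le T.
\]
The constant $C$ depends on $U(0)$, $K$ and $T$, but not on $h$, $\tau$ or the choice of the staircase.
\end{theorem}
\begin{proof}
We have $U(0)\in D(A^k)$ for all $k$, and the divergences are smooth and constant in time. By interior elliptic regularity, $U$ is smooth on $(\Omega\setminus\Sigma)\times\R$. For small $|t|$, its support stays in a compact subset of $\Omega\setminus\Sigma$. Put $d^n=E_h^n-IE(t_n)$.

\emph{Step 1: the first time steps.} Fix $k$. During the first $k$ steps, neither solution reaches the staircase. The pair $Y^n$ of errors at the Yee points satisfies $Y^0=0$ and $\partial_\tau Y^n=G_hY^n+\eta^n$. Here $G_h$ is a matrix of polynomials in $D_1,D_2,D_3$ with bounded, locally constant coefficients. The truncation error $\eta^n$ samples a function whose space-time derivatives of each order are $O(h^2)$. Thus $\partial_\tau^kY^0=\sum_{j<k}G_h^j\partial_\tau^{k-1-j}\eta^0$, and
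\begin{equation}\label{eq:start}
\|\partial_\tau^kd^0\|\lesssim h^2.
\end{equation}

\emph{Step 2: duality.} Let $|t_N|\le T$. Let $g$ be a smooth field supported in a fixed compact subset of $\Omega\setminus\Sigma$, with $\|g\|_{H^4}\le1$. Let $(w,b)$ solve \eqref{eq:maxwell} with $(w,b)(t_N)=(g,0)$. Let $(w_h,b_h)$ solve \eqref{eq:yee} with $w_h^N=Ig$ and $b_h^{N+1/2}=0$.

We apply Theorem \ref{thm:global}, starting at $t_N$, to these solutions and to their difference quotients $\partial_\tau$. In both cases $M_0\lesssim1$, and the starting error is $O(h)$ because $H^4\subset C^2$. Since $\curl_hw_h^n=-\mu_h\partial_\tau b_h^{n-1/2}$, it follows from \eqref{eq:coefficient}, \eqref{eq:Pa} and \eqref{eq:Pb} that
\begin{equation}\label{eq:dual}
\|w_h^n-Pw(t_n)\|_{V_h}\lesssim h^{1/2},\qquad\|w_h^n\|+\|\partial_\tau w_h^n\|\lesssim1,\qquad|t_n|\le T.
\end{equation}

Eliminating the magnetic field from \eqref{eq:yee} gives
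\[
m_h(\partial_\tau^2E_h^{n-1},v_h)+a_h(E_h^n,v_h)=0,\qquad v_h\in V_h,
\]
and $w_h$ satisfies the same equation. Also, $\partial_\tau^2E(t_{n-1})=-LE(t_n)+O(\tau^2)$ in $L^2$. Set $e^n=E_h^n-PE(t_n)$ and
\[
\mathcal{W}^n=m_h(\partial_\tau e^n,w_h^n)-m_h(e^n,\partial_\tau w_h^n).
\]
Then
\begin{align*}
\partial_\tau\mathcal{W}^{n-1}&=m_h(\partial_\tau^2e^{n-1},w_h^n)+a_h(e^n,w_h^n)\\
&=-R_{E(t_n)}(Pw(t_n))-R_{E(t_n)}(w_h^n-Pw(t_n))+O(\tau^2).
\end{align*}
By Lemma \ref{lem:half}, the fields $\curl E$, $LE=-\partial_t^2E$, $w$ and $\curl w$ are bounded in $\|\bullet\|_*$. So the right-hand side is $O(h)$ by Corollary \ref{cor:residual} and \eqref{eq:dual}.

By \eqref{eq:start} and the last statement of Lemma \ref{lem:transfer}, $\|e^0\|+\|\partial_\tau e^0\|\lesssim h$. Hence $\mathcal{W}^0=O(h)$, and summation gives $\mathcal{W}^N=m_h(\partial_\tau e^N,Ig)=O(h)$. Since $E$ is smooth near the support of $g$, we may replace $e^N$ by $d^N$.

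The same argument applies to the solutions $\partial_\tau^kE_h$ and $\partial_\tau^kE$, again by \eqref{eq:start}. This proves
\begin{equation}\label{eq:weak}
|m_h(\partial_\tau^kd^N,Ig)|\lesssim h\|g\|_{H^4},\qquad|t_N|\le T,
\end{equation}
for each $k\ge1$. The case $k=0$ follows by summation, since $d^0=0$.

\emph{Step 3: interior regularity.} We use the standard bootstrap for difference equations, cf.~\cite{ThomeeWestergren1968}. For an integer $s$, let $\|v\|_{s,h}=\|(1-\Delta_h)^{s/2}v\|$. Smooth functions multiply grid functions through their point values, and they do so boundedly in these norms. We claim that
\begin{equation}\label{eq:bootstrap}
\max_{|t_n|\le T}\|\zeta\partial_\tau^kd^n\|_{s,h}\lesssim h\quad\text{for each }k\ge0,\ T>0,\ \zeta\in C_c^\infty(\Omega\setminus\Sigma).
\end{equation}
An edge function $v$ is the sample of a band-limited field $\tilde v$ with $\|\tilde v\|_{H^4}\eqsim\|v\|_{4,h}$. Taking $g=\eps^{-1}\zeta\tilde v$ in \eqref{eq:weak} proves \eqref{eq:bootstrap} for $s=-4$.

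On compact subsets of $\Omega\setminus\Sigma$, the scheme preserves $\dive_hE_h^n$. Since $\Delta_h=\nabla_h\dive_h-\curl_h\curl_h$, we have there
\[
\Delta_hd^n=\eps\mu\,\partial_\tau^2d^{n-1}+\tilde\eta^n,
\]
where all difference quotients of $\tilde\eta^n$ are $O(h^2)$. The commutator of $\Delta_h$ with $\zeta$ is a first order difference operator. So, if $\zeta'=1$ near the support of $\zeta$,
\[
\|\zeta v\|_{s+1,h}=\|(1-\Delta_h)(\zeta v)\|_{s-1,h}\lesssim\|\zeta\Delta_hv\|_{s-1,h}+\|\zeta'v\|_{s,h}.
\]
Therefore \eqref{eq:bootstrap} for $s$ implies \eqref{eq:bootstrap} for $s+1$. With $s=3$, the discrete Sobolev inequality shows that $d^n$ and $\curl_hd^n$ are $O(h)$ uniformly on $K$. Summing the first equation of \eqref{eq:yee} in time gives the bound for the magnetic field.
\end{proof}

For a straight oblique wall in two dimensions, H\"aggblad and Runborg \cite{HaggbladRunborg2014} constructed exact discrete solutions and found that the $O(1)$ errors at the staircase are evanescent. Theorems \ref{thm:global} and \ref{thm:interior} give a counterpart of this picture in three dimensions without using explicit solutions. They cover walls with edges and corners, near which the exact field is unbounded.

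\section{Error estimates in the frequency domain}\label{sect:resonance}
Let $Z$ and $Z_h$ be the kernels of $\curl$ in $V$ and of $\curl_h$ in $V_h$. Let $Z^\perp$ and $Z_h^\perp$ be their orthogonal complements with respect to $m$ and $m_h$. By Lemma \ref{lem:half}, $Z^\perp$ is compactly embedded in $L^2$. Denote by
\[
0<\lambda_1\le\lambda_2\le\cdots,\qquad0<\lambda_{1,h}\le\lambda_{2,h}\le\cdots
\]
the positive eigenvalues of $a$ relative to $m$ and of $a_h$ relative to $m_h$, repeated according to multiplicity. The resonant frequencies of the cavity are $\lambda_k^{1/2}$. Those of \eqref{eq:yee} are $(2/\tau)\arcsin(\tau\lambda_{k,h}^{1/2}/2)$. In contrast to Section \ref{sect:time}, the choice of the staircase now matters.

\subsection{Regular Decomposition on a Staircase}
Call a node \emph{grounded} if its distance from $\Omega$ exceeds $(\varrho+2)h$. Let $S_h$ be the finite-dimensional space of node functions that vanish at the grounded nodes. On $S_h$, consider the Dirichlet energy of the graph of conducting edges,
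\[
|\psi|_{\rm c}=\|(1-\chi_h)\nabla_h\psi\|.
\]
Let $S_h^0$ be the kernel of this seminorm, so that $\nabla_hS_h^0\subset Z_h$. Our additional auxiliary space is the $L^2$ orthogonal complement $W_h$ of $S_h^0$ in $S_h$. We define
\begin{equation}\label{eq:gamma}
\gamma_h=\inf_{0\ne\psi\in W_h}\frac{|\psi|_{\rm c}^2}{\|\psi\|^2}.
\end{equation}
Thus $h^2\gamma_h$ is the smallest positive eigenvalue of the combinatorial Laplacian of the conducting edges, with Dirichlet conditions at the grounded nodes. It does not depend on the materials.

Let $\mathcal{N}_h$ be the set of endpoints of conducting edges that are not grounded. It lies within $(\varrho+2)h$ of $\partial\Omega$. The indicator function of any other node that is not grounded belongs to $S_h^0$. Hence functions in $W_h$ vanish at all nodes outside $\mathcal{N}_h$.

\begin{lemma}\label{lem:paths}
For each $R>0$ there is $C_R$ such that the following holds for small $h$.
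\begin{itemize}
\item[{\rm (i)}] Each point within $Rh$ of $\partial\Omega$ is within $C_Rh$ of a node whose distance from $\Omega$ exceeds $Rh$.
\item[{\rm (ii)}] Any two grounded nodes $p,q$ with $|p-q|\le Rh$ are joined by a path of at most $C_R$ conducting edges.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ be the outward field used in Lemma \ref{lem:transfer}, and let $t$ be a large multiple of $h$. Part (i) follows from \eqref{eq:push}. For (ii), use the segment $[p,q]$ if $\dist(p,\Omega)>(R+\varrho+2)h$. Otherwise use the polygon through $p$, $p+tX(p)$, $q+tX(q)$ and $q$. By \eqref{eq:push}, this curve has length $O(h)$ and stays farther than $(\varrho+2)h$ from $\Omega$. The edges of the closed cells that meet it are conducting by (S1). They form a connected graph of bounded size containing $p$ and $q$.
\end{proof}

The two parts of the next lemma play the roles of boundedness and stable decomposition in the fictitious space lemma, cf.~\cite{HiptmairXu2007,Li2025}.
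\begin{lemma}[Regular Decomposition on a Staircase]\label{lem:staircase}
{\rm (a)} For every $\psi\in W_h$,
\[
\|\curl_h(\chi_h\nabla_h\psi)\|\lesssim h^{-1}|\psi|_{\rm c},\qquad\inf_{k_h\in Z_h}\|\nabla_h\psi-k_h\|\eqsim h^{-1}\|\psi\|.
\]
{\rm (b)} Every $v_h\in V_h$ can be written as
\[
v_h=\nabla_h\phi_h+\nabla_h\psi_h+z_h,\qquad\phi_h\in S_h^0,\quad\psi_h\in W_h,
\]
where, for some $z\in H^1(\R^3)^3$ supported within $O(h)$ of $\Omega$,
\[
h^{-1}|\psi_h|_{\rm c}+h^{-1}\|z_h-z\|+\|z\|_{H^1(\R^3)}\lesssim\|v_h\|_{V_h}.
\]
\end{lemma}
\begin{proof}
(a) Since $\curl_h\nabla_h=0$, we have $\curl_h(\chi_h\nabla_h\psi)=-\curl_h((1-\chi_h)\nabla_h\psi)$. This gives the first bound. The bound $\|\nabla_h\psi\|\lesssim h^{-1}\|\psi\|$ is clear.

For the lower bound, write $k_h\in Z_h$ as $\nabla_h\phi$. The node function $\phi$ is constant along conducting edges. For each $p\in\mathcal{N}_h$, choose a grounded node $p^*$ within $O(h)$ of $p$ by Lemma \ref{lem:paths}(i). Set $\phi^0(p)=\phi(p)-\phi(p^*)$ on $\mathcal{N}_h$ and $\phi^0=0$ at all other nodes. By Lemma \ref{lem:paths}(ii), $\phi$ takes equal values at nearby grounded nodes. Hence $\phi^0$ is constant along every conducting edge, that is, $\phi^0\in S_h^0$.

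For $p\in\mathcal{N}_h$ we have
\[
(\psi-\phi^0)(p)=(\psi-\phi)(p)-(\psi-\phi)(p^*).
\]
Express this difference as a sum along a shortest grid path from $p^*$ to $p$. These paths have bounded length and bounded overlap. Since $\psi$ is orthogonal to $\phi^0$, we obtain
\[
\|\psi\|\le\|\psi-\phi^0\|\lesssim h\|\nabla_h\psi-k_h\|.
\]

(b) Normalize $\|v_h\|_{V_h}=1$. Let $v$ be the lowest order N\'ed\'elec field on the cubic grid whose tangential components on the edges are the values of $v_h$. Then $\|v\|_{H(\curl,\R^3)}\lesssim1$, and $v$ is supported within $(\varrho+2)h$ of $\Omega$. On each cell, $|\curl v|$ is bounded by a constant times the largest value of $|\curl_hv_h|$ on its faces.

With $\Phi_-$ from the proof of Lemma \ref{lem:transfer}, we have $v=\Phi_-^*u$ for some $u\in V$. Applying Lemma \ref{lem:regular} to $u$ and pulling back gives
\[
v=\nabla\varphi+z,\qquad\|z\|_{H^1(\R^3)}\lesssim1,
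\]
with $\varphi$ and $z$ supported within $O(h)$ of $\Omega$.

For a node $p$, let $\vartheta(p)$ be the mean over $y\in[-h/2,h/2]^3$ of the line integral of $v$ from $p$ to $p+y$. Apply Stokes' theorem on the parallelogram spanned by an edge and $y$. Its area is $O(h^2)$, so
\[
J^1v-v_h=\nabla_h\vartheta+r,\qquad\|r\|\lesssim h\|\curl_hv_h\|.
\]
By \eqref{eq:commute} and \eqref{eq:J}, we get
\[
v_h=\nabla_h\varphi_h+z_h',\qquad\varphi_h=J^0\varphi-\vartheta,\qquad z_h'=J^1z-r,\qquad\|z_h'-z\|\lesssim h.
\]
The function $\varphi_h$ is supported within $O(h)$ of $\Omega$.

Take an outward map $\Phi$ from Lemma \ref{lem:transversal}, with $t$ a large multiple of $h$. Then $z\circ\Phi$ vanishes wherever $\chi_h$ is not the identity. So \eqref{eq:H1shift} gives $\|(1-\chi_h)z\|\lesssim h$. Since $(1-\chi_h)v_h=0$, we obtain
\begin{equation}\label{eq:wire}
\|(1-\chi_h)\nabla_h\varphi_h\|=\|(1-\chi_h)z_h'\|\lesssim h.
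\end{equation}

It remains to remove the part $\varphi_h^{\rm g}$ of $\varphi_h$ at the grounded nodes. By Lemma \ref{lem:paths}, each grounded node in the support of $\varphi_h$ is joined to a node outside that support by a bounded number of conducting edges. Hence \eqref{eq:wire} gives $\|\varphi_h^{\rm g}\|\lesssim h^2$, and therefore $\|\nabla_h\varphi_h^{\rm g}\|\lesssim h$. Set $z_h=z_h'+\nabla_h\varphi_h^{\rm g}$, and split $\varphi_h-\varphi_h^{\rm g}\in S_h$ into $\phi_h\in S_h^0$ and $\psi_h\in W_h$. Then $\|z_h-z\|\lesssim h$, and $|\psi_h|_{\rm c}=|\varphi_h-\varphi_h^{\rm g}|_{\rm c}\lesssim h$ by \eqref{eq:wire}.
\end{proof}

\subsection{Spurious Modes and Resonances}
We can now determine which staircases reproduce the spectrum.
\begin{theorem}\label{thm:spectrum}
For any sequence of staircases with $h\to0$, the following are equivalent.
\begin{itemize}
\item[{\rm (a)}] $\gamma_h\to\infty$.
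\item[{\rm (b)}] Every sequence $v_h\in Z_h^\perp$ with $\|v_h\|_{V_h}\lesssim1$ is precompact in $L^2$.
\item[{\rm (c)}] $\lambda_{k,h}\to\lambda_k$ for every $k$.
\item[{\rm (d)}] For every $k$ there is $C_k$ with $|\lambda_{k,h}-\lambda_k|\le C_kh$ for all sufficiently small $h$.
\end{itemize}
In that case, each normalized eigenfunction for $\lambda_{k,h}$ is within $O(h^{1/2})$ of the eigenspace of $\lambda_k$ in $L^2$.
\end{theorem}
\begin{proof}
We begin with two facts that hold for all staircases.

\emph{Weak limits.} Let $\|v_h\|_{V_h}\lesssim1$ and $v_h\rightharpoonup v$ in $L^2$. The symmetry of $\curl_h$ shows that $\curl_hv_h$ converges weakly to the distributional curl of $v$ in $\R^3$. By (S1), $v$ vanishes outside $\Omega$. Hence $v\in V$. Suppose in addition that $v_h\in Z_h^\perp$, and let $q\in Z$. By \eqref{eq:Pb}, $Pq\in Z_h$. Since $Pq\to q$ in $L^2$ and $\eps_h\to\eps$ boundedly almost everywhere, we get $0=m_h(v_h,Pq)\to m(v,q)$. Thus $v\in Z^\perp$.

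\emph{Approximate eigenfunctions.} Let $\lambda>0$ be an eigenvalue, and let $u$ be an eigenfunction with $m(u,u)=1$. Lemma \ref{lem:half} applies to $u$ and to $\mu^{-1}\curl u$. For the form $B_h=a_h-\lambda m_h$, Corollary \ref{cor:residual} gives
\begin{equation}\label{eq:quasi}
|B_h(Pu,v_h)|\lesssim h^{1/2}\|v_h\|_{V_h},\qquad|B_h(Pu,Pu)|\lesssim h.
\end{equation}
Fix $0<\delta<\lambda$, and let the constants depend on $\lambda$ and $\delta$. Let $\Pi_h$ be the $m_h$-orthogonal projection onto the span of the discrete eigenfunctions with eigenvalues in $[\lambda-\delta,\lambda+\delta]$. Expand $(1-\Pi_h)Pu=\sum_jc_j\xi_j$ in orthonormal discrete eigenfunctions $\xi_j$ with eigenvalues $\nu_j\ge0$. Then $|\nu_j-\lambda|\eqsim1+\nu_j$. Testing \eqref{eq:quasi} with $v_h=\sum_j{\rm sign}(\nu_j-\lambda)c_j\xi_j$ yields
\begin{equation}\label{eq:cluster}
\|(1-\Pi_h)Pu\|_{V_h}\lesssim h^{1/2},\qquad\|\Pi_hPu-u\|\lesssim h^{1/2}.
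\end{equation}
So $\Pi_hP$ is injective on the eigenspace of $\lambda$ for small $h$. Since $\lambda$ and $\delta$ are arbitrary,
\begin{equation}\label{eq:limsup}
\limsup_{h\to0}\lambda_{k,h}\le\lambda_k\quad\text{for every }k.
\end{equation}

(a)$\Rightarrow$(b). Decompose $v_h$ by Lemma \ref{lem:staircase}(b). By \eqref{eq:gamma},
\[
\|\nabla_h\psi_h\|\lesssim h^{-1}\|\psi_h\|\le h^{-1}\gamma_h^{-1/2}|\psi_h|_{\rm c}\lesssim\gamma_h^{-1/2}\to0.
\]
By Rellich's theorem, any subsequence has a further subsequence along which $z_h\to z_0$ and $v_h\rightharpoonup v$ in $L^2$. Then $v\in Z^\perp$. Also $v-z_0\in Z$, because it is the weak limit of $\nabla_h\phi_h\in Z_h$. Hence
\[
m_h(v_h,v_h)=m_h(v_h,\nabla_h\psi_h+z_h)\to m(v,z_0)=m(v,v).
\]
Together with weak convergence, this gives $v_h\to v$ in $L^2$.

(b)$\Rightarrow$(c). Pass to a subsequence along which $\lambda_{k,h}$ tends to its lower limit $\ell$, which is finite by \eqref{eq:limsup}. By (b), we may assume that the first $k$ orthonormal eigenfunctions in $Z_h^\perp$ converge in $L^2$. Their limits are $m$-orthonormal elements of $Z^\perp$. By weak lower semicontinuity, $a(u,u)\le\ell\,m(u,u)$ on their span. The min-max principle gives $\lambda_k\le\ell$, and (c) follows from \eqref{eq:limsup}.

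(c)$\Rightarrow$(d). Let $\lambda=\lambda_k$, and choose $\delta$ so small that $[\lambda-2\delta,\lambda+2\delta]$ contains no other eigenvalue. By (c), the range of $\Pi_h$ has the same dimension as the eigenspace of $\lambda$ for small $h$. So $\Pi_hP$ maps that eigenspace onto this range. Up to scaling, an eigenfunction for $\lambda_{k,h}$ is therefore $u_h=\Pi_hPu$ with $m(u,u)=1$. By \eqref{eq:quasi} and \eqref{eq:cluster},
\[
(\lambda_{k,h}-\lambda)\,m_h(u_h,u_h)=B_h(Pu,Pu)-B_h(Pu-u_h,Pu-u_h)=O(h).
\]
Moreover, $m_h(u_h,u_h)=1+O(h)$ by \eqref{eq:Pd} and \eqref{eq:cluster}. This proves (d), and \eqref{eq:cluster} proves the statement about eigenfunctions. The implication (d)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(b). Split $v_h$ into its component in the span of the first $k$ discrete eigenfunctions and a remainder. By the statement about eigenfunctions, the first part approaches a bounded subset of a fixed finite-dimensional space. The remainder has norm $O(\lambda_{k+1,h}^{-1/2})$ with a constant independent of $k$. Since $\lambda_{k+1,h}\to\lambda_{k+1}$ and $k$ is arbitrary, the sequence is precompact.

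(b)$\Rightarrow$(a). Suppose that $\gamma_h$ is bounded along a subsequence. Let $\psi_h$ be a minimizer in \eqref{eq:gamma} with $\|\psi_h\|=h$, and put $u_h=\chi_h\nabla_h\psi_h\in V_h$. Then $\|u_h-\nabla_h\psi_h\|=h\gamma_h^{1/2}\to0$. By Lemma \ref{lem:staircase}(a), $\|u_h\|_{V_h}\lesssim1$, and the distance from $u_h$ to $Z_h$ is bounded below. The $m_h$-orthogonal projection $v_h$ of $u_h$ onto $Z_h^\perp$ therefore satisfies $\|v_h\|_{V_h}\lesssim1$ and
\[
1\lesssim m_h(v_h,v_h)=m_h(u_h,v_h)\lesssim\|v_h\|_{L^2(\Gamma_{(\varrho+4)h})}.
\]
The last step uses the support of $u_h$. The right-hand side tends to zero along any subsequence that converges in $L^2$. This contradicts (b).
\end{proof}

Property (b) is the discrete compactness of Kikuchi \cite{Kikuchi1989}. For conforming methods, its relation to (c) is known from \cite{CaorsiFernandesRaffetto2000}. The contributions of Theorem \ref{thm:spectrum} are the scalar criterion (a) and the rate (d). The criterion is easy to check for concrete rules.

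\begin{corollary}\label{cor:rules}
We have $\gamma_h\gtrsim h^{-2}$, and hence $\lambda_{k,h}=\lambda_k+O(h)$ for every $k$, in each of the following cases:
\begin{itemize}
\item[{\rm (i)}] the cut-cell rule is used, and $\Omega$ is any Lipschitz domain;
\item[{\rm (ii)}] the cell-center rule is used, and $\Omega$ is convex or of class $C^1$.
\end{itemize}
\end{corollary}
\begin{proof}
It suffices to join each node of $\mathcal{N}_h$ to a grounded node by a bounded number of conducting edges. Summation along these paths then gives $\|\psi\|\lesssim h|\psi|_{\rm c}$ on $W_h$. Each node of $\mathcal{N}_h$ is a vertex of a selected cell.

In case (i), this cell contains a point $x\notin\Omega$. Let $X$ be the outward field and $t$ a large multiple of $h$. By \eqref{eq:push}, the segment $[x,x+tX(x)]$ stays outside $\Omega$, so all cells that meet it are selected. The vertices of a cell containing its end point are grounded.

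In case (ii), the center of the cell lies outside $\Omega$. If $\Omega$ is convex, a plane separates this center from $\Omega$, and we take the signed coordinate direction closest to its outer normal. If $\Omega$ is of class $C^1$, we take the signed coordinate direction closest to the outer normal at a nearest boundary point. Moving the cell in this direction keeps its center outside $\Omega$. After a bounded number of steps, its vertices are grounded.
\end{proof}

The same criterion yields convergence for time-harmonic sources.
\begin{corollary}\label{cor:harmonic}
Assume that $\gamma_h\to\infty$ and that $\omega^2>0$ is not an eigenvalue. Let $f\in C_c^\infty(\Omega\setminus\Sigma)^3$, and let $u\in V$ solve $Lu-\omega^2u=f$. For small $h$, there is a unique $u_h\in V_h$ with
\[
a_h(u_h,v_h)-\omega^2m_h(u_h,v_h)=m_h(If,v_h),\qquad v_h\in V_h,
\]
and $\|u-u_h\|+\|\curl u-\curl_hu_h\|=O(h^{1/2})$.
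\end{corollary}
\begin{proof}
By Theorem \ref{thm:spectrum}, the distance from $\omega^2$ to the discrete spectrum is bounded below. Testing as in the proof of \eqref{eq:cluster} shows that $a_h-\omega^2m_h$ satisfies a uniform inf-sup condition in $\|\bullet\|_{V_h}$. Since $\omega^2\dive(\eps u)=-\dive(\eps f)$, Lemma \ref{lem:half} bounds $u$, $\curl u$ and $Lu$ in $\|\bullet\|_*$. The result follows from
\[
(a_h-\omega^2m_h)(Pu-u_h,v_h)=R_u(v_h)+m_h(Pf-If,v_h),
\]
Corollary \ref{cor:residual} and Lemma \ref{lem:transfer}.
\end{proof}

\section{Examples}\label{sect:examples}
In both examples, $\eps=\mu=\eps_h=\mu_h=1$ and $h=1/N$ for a large integer $N$.

\subsection{Sharpness of the Rates}
Apply the cut-cell rule to $\Omega=(0,1)^3$. The discrete cavity is $(h,1-h)^3$, and separation of variables gives
\[
\lambda_{1,h}=\frac{8}{h^2}\sin^2\frac{\pi h}{2(1-2h)}=2\pi^2\big(1+4h+O(h^2)\big),\qquad\lambda_1=2\pi^2.
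\]
So the order in Theorem \ref{thm:spectrum}(d) cannot be improved.

The standing wave $E=\cos(\sqrt2\pi t)\sin(\pi x_1)\sin(\pi x_2)\,e_3$ satisfies the assumptions of Theorem \ref{thm:global}. The third component of every $v_h\in V_h$ vanishes for $0<x_3<h$. Hence
\[
\|E(t)-v_h\|\ge\tfrac12|\cos(\sqrt2\pi t)|\,h^{1/2},
\]
and the order in Theorem \ref{thm:global} cannot be improved either.

\subsection{A Spurious Fundamental Frequency}
Let $\Omega=G\times(0,2)$, where
\[
G=(-1,1)^2\setminus\{(x_1,x_2):|x_1-3x_2|\le x_1/10\}.
\]
This Lipschitz polyhedron is a box with a thin conducting wedge. Since $G$ is simply connected, its resonances are those of the TM and TE modes, see \cite{CostabelDauge2019}. Let $\lambda^{\rm D}$ be the first Dirichlet eigenvalue of $G$ and $\lambda^{\rm N}$ its first positive Neumann eigenvalue. Domain monotonicity gives $\lambda^{\rm D}\ge\pi^2/2$, so
\[
\lambda_1=\min\{\lambda^{\rm D},\ \lambda^{\rm N}+\pi^2/4\}>\pi^2/4.
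\]

Apply the cell-center rule. In a cross section, the cell centers are $(i,j)h/2$ with odd integers $i,j$. For $i<10$, such a center lies in the wedge only if $i=3j>0$. Hence the square with center $(3,1)h/2$ is selected, and none of its eight neighbors is. The staircase contains a free-standing wire that runs from the bottom of the cavity to its top.

Let $\phi(x_1,x_2)$ be the planar node function that equals $1$ at the four vertices of this square, vanishes at the vertices of all other selected squares, and is discretely harmonic at the remaining nodes. Let $s(x_3)$ have the nodal values $\sin(\pi x_3/2)$ on $[0,2]$ and $0$ elsewhere. Then $u_h=(sD_1\phi,\,sD_2\phi,\,0)$ is a nonzero element of $V_h$, and
\[
\curl_h\curl_hu_h=\big(-D_3^2s\,D_1\phi,\ -D_3^2s\,D_2\phi,\ D_3s\,(D_1^2+D_2^2)\phi\big).
\]
The third component vanishes on the free vertical edges. So $u_h$ is a discrete eigenfunction with the positive eigenvalue $4h^{-2}\sin^2(\pi h/4)$, and
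\[
\lambda_{1,h}<\pi^2/4<\lambda_1\qquad\text{for all large }N.
\]

This agrees with Theorem \ref{thm:spectrum}: the function equal to $s$ on the wire and zero elsewhere lies in $W_h$ and shows that $\gamma_h$ is bounded. The cut-cell rule has no spurious mode in this cavity, by Corollary \ref{cor:rules}. Theorems \ref{thm:global} and \ref{thm:interior} hold for both rules, so convergence on finite time intervals does not guarantee correct resonances.

\section{Concluding remarks}\label{sect:conclusion}
Regular decompositions reduce the analysis of the staircased Yee scheme to scalar problems. In the time domain, every staircase converges with order $1/2$ globally and, for smooth data, with order $1$ in the interior. In the frequency domain, a scalar graph Laplacian decides whether spurious modes occur. The cut-cell rule excludes them in every Lipschitz cavity.

We assumed that the material interfaces touch neither each other nor the wall. At junctions of several materials, the fields can be more singular than Lemma \ref{lem:half} allows, and lower rates are to be expected. Open conducting screens, absorbing layers and dispersive media are not covered. We have shown that the $L^2$ rate and the eigenvalue rate are sharp, but we have not proved a lower bound for the interior error in Theorem \ref{thm:interior}.

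\end{document}
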